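\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A short proof of the Lieb--Seiringer formulation of the
Bessis--Moussa--Villani conjecture\\ for $p\leq 7$ and all larger $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For positive semidefinite $n\times n$ matrices $A$ and $B$, we write
$\Tr[(A+tB)^p]$ as a sum over the eigenvalues of $A+iB$ plus an integral
against an explicit nonnegative function. Both terms visibly have
nonnegative coefficients in $t$. This proves H\"agele's theorem for
$p\leq7$ without listing words, finding sums of squares or descending in
$p$. The same argument gives every $p$, which is Stahl's theorem. It takes
about a page and uses two standard integrals and Plancherel's theorem.
\end{abstract}

While studying quantum partition functions, Bessis, Moussa and Villani
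(BMV) conjectured that $t\mapsto\Tr e^{H-tV}$ is the Laplace transform of
a positive measure whenever $H$ is hermitian and $V$ is positive
semidefinite \cite{BMV}. Lieb and Seiringer \cite{LS} showed that their
conjecture is equivalent to the following statement, now a theorem of
Stahl \cite{Stahl}.

\medskip
{\bf Conjecture} (BMV, in the form of Lieb and Seiringer) If $A$ and $B$
are positive semidefinite $n\times n$ matrices and $p$ is a positive
integer, then no coefficient of $\lambda(t)=\Tr[(A+tB)^p]$ is negative.
\medskip

The first difficult exponent is $p=6$, which Hillar and Johnson settled
for $n=3$ \cite{HJ}. H\"agele \cite{Haegele} proved the cases $p\leq7$ for
all $n$. He treated $p=7$ by sorting words into cyclic classes and
exhibiting sums of hermitian squares. For $p=6$ he invoked Hillar's
descent theorem \cite{Hillar}, which rests on a variational analysis of
extremal pairs of matrices. Sums of squares and descent later reached
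$p\leq13$ \cite{KS}, and the coefficients of $t^3$ and $t^4$ are also
covered by the derivative computations of \cite{Planes}.

The earlier proofs for all $p$ take more work. Stahl's proof, and
Eremenko's shorter version of it \cite{Eremenko}, use the Riemann surface
of the eigenvalues of a matrix pencil. Hein\"avaara \cite{Hein} computes a
distributional Fourier transform, which has a singular part and requires
cutoffs and eigenvalue asymptotics. Dinh, Le and Vuong \cite{DLV} build a
Herglotz function from selected eigenvalues and determine the atoms, the
density and the singular part of its measure. That Herglotz function is
also used in the extension to finite von Neumann algebras \cite{PRT}.

We borrow two ideas from this work. From Hein\"avaara we take the idea of
obtaining a positive measure on the plane by a Fourier transform in polar
coordinates, under which the eigenvalues combine into the logarithm of a
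determinant. From Dinh, Le and Vuong we take the shape of the formula, a
commuting term plus a second-order remainder with a nonnegative density.
Their commuting term comes from pinching $B$ along the eigenspaces of $A$.
The step that we have not found in the literature is to take it from the
eigenvalues of $A+iB$ instead. The function to be transformed is then
square integrable, there is no singular part, and positivity is Jensen's
formula. None of the results above is used in the proof.

Write $\langle f\rangle$ for the mean of $f(\theta)$ over
$0\leq\theta\leq2\pi$, and put $\log^+x=\log\max(1,x)$. The two integrals
we need are those of Jensen and Frullani:
\begin{align}
 \bigl\langle\log|1+\gamma e^{2i\theta}|\bigr\rangle
   &=\log^+|\gamma| &&(\gamma\in\mathbb C),\label{jensen}\\
 \operatorname{Re}\int_0^\infty\frac{e^{-uk}-e^{-vk}}{k}\,dk
   &=\log|v|-\log|u|
   &&(\operatorname{Re}u>0,\ \operatorname{Re}v>0).\label{frullani}
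\end{align}
Eigenvalues are counted with algebraic multiplicity, and $j$ always runs
from $1$ to $n$. The case $p=1$ is obvious.

\medskip
{\bf Theorem} Let $A$ and $B$ be positive semidefinite $n\times n$
matrices, and let $\alpha_j+i\beta_j$ be the eigenvalues of $Z=A+iB$. Then
$\alpha_j,\beta_j\geq0$, and there is an integrable function
$D(a,b)\geq0$, vanishing outside a compact subset of the quadrant
$a,b\geq0$, such that for every integer $p\geq2$
\begin{equation}\label{main}
 \lambda(t)=\sum_j(\alpha_j+t\beta_j)^p
 +\frac{p(p-1)}{2\pi}\,(1+t^2)\iint(a+tb)^{p-2}D(a,b)\,da\,db .
\end{equation}
In particular, all coefficients of $\lambda(t)$ are nonnegative.

\medskip
{\it Proof.} If $w=a+ib$ is not an eigenvalue of $Z$, let $\gamma_j$ be
the eigenvalues of $(Z-w)^{-1}(Z-w)^*$ and define
\[
 D(a,b)=\sum_j\log^+|\gamma_j|\ \geq\ 0 .
\]
The numerical range $K=\{v^*Av+i\,v^*Bv:\|v\|=1\}$ is compact, lies in the
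quadrant and contains the eigenvalues of $Z$. If $w\notin K$, take a unit
vector $v$ with $(Z-w)^*v=\gamma_j(Z-w)v$. The number $c=v^*(Z-w)v$ is
nonzero and satisfies $\bar c=\gamma_jc$, so $|\gamma_j|=1$. Thus $D$
vanishes outside $K$.

Next we write $D$ as a mean over directions. Let $h_j=h_j(\theta)$ be the
eigenvalues of $A\cos\theta+B\sin\theta$, and put
\[
 g_j=\alpha_j\cos\theta+\beta_j\sin\theta,\qquad
 s=a\cos\theta+b\sin\theta .
\]
Taking determinants in
$2e^{i\theta}(A\cos\theta+B\sin\theta-s)=(Z-w)+e^{2i\theta}(Z-w)^*$ gives
\[
 \prod_j2|h_j-s|=|\det(Z-w)|\prod_j|1+\gamma_je^{2i\theta}| .
\]
Hence, by (\ref{jensen}),
\[
 \Bigl\langle\sum_j\log\bigl(2|h_j-s|\bigr)\Bigr\rangle
 =\log|\det(Z-w)|+D(a,b).
\]
For the $1\times1$ matrix $\alpha_j+i\beta_j$ we have $|\gamma|=1$, and
the same identity reads
$\langle\log(2|g_j-s|)\rangle=\log|\alpha_j+i\beta_j-w|$. Summing this
over $j$ and subtracting, we get
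\begin{equation}\label{mean}
 D(a,b)=\Bigl\langle\sum_j\log|h_j-s|\Bigr\rangle
       -\Bigl\langle\sum_j\log|g_j-s|\Bigr\rangle ,
\end{equation}
where both means are finite.

We now recognize (\ref{mean}) as the Fourier transform of
\[
 G(x,y)=\frac{\sum_je^{i(x\alpha_j+y\beta_j)}-\Tr e^{i(xA+yB)}}{x^2+y^2}.
\]
The numerator has modulus at most $2n$. It is $O(x^2+y^2)$ at the origin,
because $\sum_j(\alpha_j+i\beta_j)=\Tr A+i\Tr B$. So $G$ is bounded and
lies in $L^2(\mathbb R^2)$. Use polar coordinates
$(x,y)=(k\cos\theta,k\sin\theta)$, and for $\varepsilon>0$ let
$D_\varepsilon$ be the Fourier transform of $Ge^{-\varepsilon k}$. It is
real because $G(-x,-y)=\overline{G(x,y)}$, so (\ref{frullani}) gives
\begin{align*}
 D_\varepsilon(a,b)
 &=\frac1{2\pi}\iint G(x,y)\,e^{-\varepsilon k}e^{-i(xa+yb)}\,dx\,dy\\
 &=\Bigl\langle\sum_j\operatorname{Re}\int_0^\infty
    \frac{e^{ik(g_j-s)}-e^{ik(h_j-s)}}{k}\,e^{-\varepsilon k}\,dk
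   \Bigr\rangle\\
 &=\Bigl\langle\sum_j\log|h_j-s+i\varepsilon|\Bigr\rangle
  -\Bigl\langle\sum_j\log|g_j-s+i\varepsilon|\Bigr\rangle .
\end{align*}
Let $\varepsilon\downarrow0$. By monotone convergence in each mean,
$D_\varepsilon$ tends to $D$ wherever $D$ is defined. By Plancherel's
theorem, $D_\varepsilon$ tends in $L^2$ to the Fourier transform of $G$.
So $D$ is that transform. It lies in $L^2$ and vanishes outside $K$, hence
is integrable, and Fourier inversion yields
\[
 \Tr e^{i(xA+yB)}=\sum_je^{i(x\alpha_j+y\beta_j)}
 -\frac{x^2+y^2}{2\pi}\iint_K e^{i(xa+yb)}D(a,b)\,da\,db .
\]
Both sides are continuous, so this holds for all real $x,y$. Put $y=tx$,
expand the exponentials, and compare the coefficients of $(ix)^p/p!$. The
result is (\ref{main}). \hfill$\square$

\medskip
Let $S_{p,r}$ denote the sum of the words with $p-r$ letters $A$ and $r$
letters $B$, so that $\lambda(t)=\sum_rt^r\Tr S_{p,r}$. Dropping the
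integral in (\ref{main}) gives H\"agele's result together with an explicit
lower bound.

\medskip
{\bf Corollary} Let $A$ and $B$ be positive semidefinite matrices of any
size $n$. For all $p\geq1$, in particular for $p\leq7$, and for
$0\leq r\leq p$,
\[
 \Tr S_{p,r}\ \geq\ \binom pr\sum_j\alpha_j^{\,p-r}\beta_j^{\,r}\ \geq\ 0 .
\]

{\it Proof.} For $p\geq2$, compare the coefficients of $t^r$ in
(\ref{main}). For $p=1$, use $\Tr A=\sum_j\alpha_j$ and
$\Tr B=\sum_j\beta_j$. \hfill$\square$

\medskip
{\it The cases $p=6$ and $p=7$.} H\"agele observed that his ansatz for
$\Tr S_{7,3}$ fails for $\Tr S_{6,3}$. Klep and Schweighofer \cite{KS}
then showed that $S_{6,3}$, with $A=X^2$ and $B=Y^2$, is not a sum of
hermitian squares and commutators of polynomials in $X$ and $Y$ at all.
Formula (\ref{main}) treats the two coefficients alike:
\begin{align*}
 \Tr S_{6,3}&=20\sum_j\alpha_j^3\beta_j^3
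   +\frac{60}{\pi}\iint_K ab\,(a^2+b^2)\,D(a,b)\,da\,db,\\
 \Tr S_{7,3}&=35\sum_j\alpha_j^4\beta_j^3
   +\frac{105}{\pi}\iint_K a^2b\,(a^2+2b^2)\,D(a,b)\,da\,db .
\end{align*}

To summarize, one identity replaces both the coefficient-by-coefficient
certificates and the descent theorem in the proof for $p\leq7$. Unlike
H\"agele's certificate for the single exponent $p=7$, it is not purely
algebraic. In exchange, nothing has to be enumerated or guessed, and the
exponent enters only in the final comparison of Taylor coefficients.
Through the equivalence in \cite{LS}, it also gives the BMV conjecture in
its original form.

\end{document}
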